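# Interaction thresholds and topological transitions in the two-body Hofstadter-Hubbard butterfly

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strong the onsite attraction $U$ must be for the bound pairs of the square-lattice Hofstadter-Hubbard model to have the Chern numbers of a composite boson. For every rational pair flux $p/q$, we prove that all $q-1$ gaps between the two-body branches are open, and find all Chern numbers, once $U/t$ exceeds a universal multiple of an explicit function of the flux. This function is at most $\sqrt q$. The result includes the central gap at even $q$, which is closed for the composite boson. The square root is optimal: the largest threshold at denominator $q$ is asymptotic to $t\sqrt{48q}/\pi$ for odd $q$ and to $t\sqrt{24q}/\pi$ for even $q$. It marks the first of a cascade of topological transitions that occur arbitrarily far from the scattering continuum. We locate these transitions and give the Chern numbers between them.

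## I. Introduction

A particle on a square lattice with rational magnetic flux has a fractal band structure [1], whose Chern numbers follow from the rule of Thouless, Kohmoto, Nightingale and den Nijs (TKNN) [2]. With a Hubbard attraction $U$, two fermions of opposite spin form bound-state branches with Chern numbers of their own. When $U$ is much larger than the hopping $t$, the pair resembles a single boson that feels twice the flux $\alpha$ of its constituents.

Alyuruk and Iskin [3] computed the two-body Chern numbers from the onsite pair amplitude. For the small denominators they report, the values match the TKNN rule at flux $2\alpha=p/q$. They concluded that the match persists until $U$ is comparable to the one-body bandwidth, where the branches reach a continuum. They also took the two middle branches to touch for even $q$, which leaves their Chern numbers undefined.

Here we treat every rational flux analytically. Theorem 1 gives all the Chern numbers above a flux-dependent interaction strength, and shows that the middle branches do not touch there. Theorem 2 describes how the TKNN rule fails in a weak field as $U$ is lowered. Let $U_c(\alpha)$ be the smallest $U_0\ge16t$ such that no two branches touch for any $U>U_0$. The two theorems imply, as $q\to\infty$,

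$$
\max_{\alpha}U_c(\alpha)=[1+o(1)]\,\frac{t}{\pi}\times
\begin{cases}\sqrt{48q},&q\text{ odd},\\ \sqrt{24q},&q\text{ even},\end{cases}\tag{1}
$$

where the maximum is over all $\alpha$ for which $2\alpha$ has denominator $q$. Thus the bandwidth does not set the threshold in general. On the other hand, we show that $U_c$ stays bounded along the series $\alpha=1/3,1/5,1/7,\dots$ sampled in Ref. [3].

Earlier studies of two-body Chern numbers rely mainly on numerics or on truncated strong-coupling Hamiltonians [3–7]. The noncentral gaps of the Hofstadter model are known to be open [8,9], with width at least $8^{-q}$ [9]. Ordinary perturbation theory with this bound requires $U\gtrsim8^{q/2}t$ and says nothing about the central gap. In one-body models, it is known that diagonal hopping can open the central gap and rearrange Chern numbers [10,11], and that the weak-field Hall conductance jumps at van Hove singularities [12]. Recent work on the ten-martini problems for perturbed and extended Harper operators [13,14] concerns irrational flux.

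Our proofs borrow three ideas: reducing a long-range operator to two-dimensional dynamics [13,15], making the transverse momentum complex [16], and viewing a closed gap as the coexistence of two periodic solutions [8]. The new step is a maximum principle for a half-period transfer matrix, which excludes band touchings without any estimate of the gap widths.

Section II collects the one-body facts we need. Sections III A–III C reduce the two-body problem to a recurrence and analyze its band touchings. Sections III D and III E prove the two theorems, and Sec. III F derives Eq. (1). Section IV concludes.

## II. Hofstadter model

We set $t$ and the lattice spacing to 1, restoring $t$ in the results. The sign of $t$ is immaterial on a bipartite lattice. In the Landau gauge, a straight hop by $(k,l)$ is

$$
(W^\alpha_{kl}\psi)(n,y)=e^{2\pi i\alpha l(n+k/2)}\psi(n+k,y+l).\tag{2}
$$

The one-body Hamiltonian $h$ is the sum of the four nearest-neighbor hops, and $h_b$ is the same operator at flux $2\alpha$. We write $2\alpha\equiv p/q \pmod 1$ in lowest terms, with $q\ge2$ and $|p|\le q/2$, and put $\phi=2\pi p/q$. Our $q$ is the $q_b$ of Ref. [3].

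At momentum $K_y=\theta$, the equation $h_b\psi=x\psi$ is Harper's equation. It is the case $a=x-2\cos\theta$, $b=1$ of

$$
\psi_{n+1}=a(\theta_n)\psi_n-b(\theta_n)\psi_{n-1},\qquad\theta_n=\theta+n\phi.\tag{3}
$$

The transfer matrices, acting on $(\psi_0,\psi_{-1})$, are

$$
A=\begin{pmatrix}a&-b\\1&0\end{pmatrix},\qquad T(\theta)=A(\theta_{q-1})\cdots A(\theta_0).
$$

We call Eq. (3) *admissible* if $a$ and $b>0$ are real-analytic and $2\pi$-periodic, and $\det T\equiv1$. We call it *degenerate* if $T(\theta_*)=\pm1$ for some real $\theta_*$. Since $T(\theta+\phi)$ is conjugate to $T(\theta)$, the same equality then holds at every point of $\theta_*+2\pi\mathbb Z/q$.

Suppose a family of admissible recurrences, parametrized by $x$, has the same Bloch solutions as the eigenvalue problem of a real symmetric $q$-periodic operator, with bands $x_1\ge\dots\ge x_q$. This holds whenever $a-x$ and $b$ are independent of $x$, because a positive periodic rescaling of $\psi_n$ then gives a Jacobi matrix with hoppings $\sqrt b$. The bands are even in $K_x$ and satisfy $\operatorname{tr}T=2\cos qK_x$. Hence two bands share a value of $x$ at the same $\theta$ only if they touch, and they touch exactly when the recurrence is degenerate.

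If bands $j$ and $j+1$ never touch, they bound an annulus in the $(\theta,x)$ cylinder on which $|\operatorname{tr}T|>2$. We define the *label* $\sigma_j$ as the number of counterclockwise half-turns made by the expanding eigenline of $T$ as $\theta$ increases by $2\pi$ in this annulus. It can change only through a touching. Outside the spectrum, $\sigma_0=\sigma_q=0$.

By Sturm oscillation, the $q$ factors of $T$ carry the expanding line through the angle $j\pi$ in gap $j$. A single factor takes the continuous angle $\vartheta(\theta)$ of this line to $\vartheta(\theta+\phi)+l\pi$, with a fixed integer $l$. Thus $j=p\sigma_j+ql$, which is the Diophantine equation [2,17]

$$
p\sigma_j\equiv j\pmod q.\tag{4}
$$

We use three known facts about Harper's equation.

- All gaps are open except $j=q/2$, which is closed at $x=0$ [8,9].
- The open gaps have the TKNN labels, namely the solutions of Eq. (4) with $|\sigma_j|<q/2$ [2,18].
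- The trace is $\operatorname{tr}T=\Delta(x)-2\cos q\theta$, where $\Delta(-x)=(-1)^q\Delta(x)$ [9,19].

## III. Hofstadter-Hubbard model

For one $\uparrow$ and one $\downarrow$ fermion the Hamiltonian is $H=H_0-UJJ^\dagger$. Here $H_0=h\otimes1+1\otimes h$ has norm at most 8, and $J|\mathbf r\rangle=|\mathbf r,\mathbf r\rangle$.

Two commuting symmetries define the pair momentum $\mathbf K$. One translates both particles by one site along $y$. The other translates both by $q$ sites along $x$, with the phase $e^{2\pi i\alpha q(y_1+y_2)}$. At fixed $\mathbf K$ the projector $JJ^\dagger$ has rank $q$. For $U>16$ there are therefore exactly $q$ branches $E_{1\mathbf K}\le\dots\le E_{q\mathbf K}$ below $-8$, and they lie within 8 of $-U$.

Below, $c$ denotes positive absolute constants.

### A. Two-body branches

Let $E=-z$ and let $\beta=J^\dagger\Psi$ be the onsite amplitude. The equation $H\Psi=E\Psi$ is equivalent to

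$$
U\,\Pi(z)\beta=\beta,\qquad\Pi(z)=J^\dagger(z+H_0)^{-1}J,\tag{5}
$$

with $\Psi=U(z+H_0)^{-1}J\beta$. This is the self-consistency equation of Ref. [3]. Since $\Pi$ decreases strictly with $z$, branch $\ell$ is found by setting its $\ell$th largest eigenvalue to $1/U$.

Write $h^j=\sum h^{(j)}_{kl}W^\alpha_{kl}$. Each coefficient is a sum over $j$-step paths, weighted by the flux between the path and its chord. Reversing the order of the steps reverses this flux. The coefficients are therefore real and invariant under the symmetries of the square. Odd powers of $H_0$ drop out of $\Pi$ by bipartiteness, so $\Pi=\sum_Nz^{-2N-1}M_N$ with

$$
M_N=\sum_{kl}\sum_{j=0}^{2N}\binom{2N}{j}h^{(j)}_{kl}h^{(2N-j)}_{kl}\,W^{2\alpha}_{kl}.\tag{6}
$$

Only hops with $|k|+|l|\le N$ occur, and their absolute amplitudes sum to at most $64^N$.

We have $M_0=1$ and $M_1=8+2h_b$. Let $D$ and $D'$ be the sums of the four diagonal hops and of the four straight two-site hops at flux $2\alpha$. Apart from multiples of $1$ and $h_b$,

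$$
M_2=6D'+24\cos^2(\pi\alpha)D,\qquad h_b^2=D'+2\cos(2\pi\alpha)D.
$$

Hence $M_2/2=Q(h_b)+6D$, where $Q$ is a real quadratic polynomial with bounded coefficients. With $\epsilon=z^{-2}$, the operator $\Pi$ is an increasing affine function of

$$
L(\epsilon)=h_b+\frac12\sum_{N\ge2}\epsilon^{N-1}M_N=h_b+\epsilon Q(h_b)+6\epsilon D+O(\epsilon^2).\tag{7}
$$

At fixed real $\theta$, $L$ is real and symmetric. It is convenient to define $\lambda=6\epsilon(-1)^{2\alpha-p/q}$, so that $\lambda/\sin(\phi/2)=6\epsilon/\sin2\pi\alpha$.

Although $L$ has infinite range, its Bloch solutions obey a three-term recurrence exactly. Let $|x|\le5$ and $|\operatorname{Im}\theta|\le\ln R$, and use the norm $\sup_n|\psi_n|w^{-|n|}$ with $w=16R$. Since $|x-2\cos\theta_n|\le7R$, induction on $|n|$ gives two bounds.

- The Harper solutions $\psi^0$ with data $(\psi_0,\psi_{-1})=(1,0)$ and $(0,1)$ have norms $1$ and $1/w$.
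- The operator $G$ that solves $(h_b-x)Gf=f$ with zero data has norm at most $2/w$.

Equation (6) gives $\|M_N\|\le(64w)^N$. Thus $V=L-h_b$ has norm at most $c\epsilon w^2$, provided $\epsilon R$ is below an absolute constant. The finite-norm solutions of $L\psi=x\psi$ are then exactly $\psi=(1+GV)^{-1}\psi^0$.

These solutions form a two-dimensional space, parametrized by $(\psi_0,\psi_{-1})$. A shift in $n$ maps the space at $\theta$ onto the space at $\theta+\phi$. Writing $\psi_1=a\psi_0-b\psi_{-1}$ therefore yields Eq. (3). Its coefficients are holomorphic in $(\theta,x)$, real for real arguments, and satisfy

$$
|a-(x-2\cos\theta)|\le c\epsilon R^2,\qquad|b-1|\le c\epsilon R.\tag{8}
$$

Since $(Gf)_1=f_0$, we also have, on any fixed strip,

$$
\begin{aligned}
a&=(x-2\cos\theta)\,[1-2\lambda\cos(\theta+\phi/2)]-\epsilon Q(x)+O(\epsilon^2),\\
b&=1+4\lambda\sin(\phi/2)\sin\theta+O(\epsilon^2).
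\end{aligned}\tag{9}
$$

All these bounds are uniform in the flux. From now on $\epsilon$ is below an absolute constant, so that $\|L\|<5$.

For $0<qK_x<\pi$ and $x=x_\ell(\mathbf K)$, the real matrix $T$ has eigenvalues $e^{\pm iqK_x}$. Such levels are therefore simple and strictly monotonic in $K_x$. It follows that $\det T=1$ on an interval of $x$, and hence identically. The recurrence is admissible.

### B. Two-body Chern number

The maps $\Psi\mapsto\beta$ and $\beta\mapsto\Psi$ are continuous in $\mathbf K$ and mutually inverse. The Chern number $C_\ell$ defined from $\beta$ in Ref. [3] is thus exactly that of the full two-body wave function.

Suppose that $L(\epsilon)$ has no touchings for any $z\in[U-8,U+8]$. Deforming $z=-E_{\ell\mathbf K}$ to a constant shows that $C_\ell$ is the Chern number of band $\ell$ of $L(\epsilon)$. Up to orientation, this is the degree of the map $\mathbf K\mapsto[\beta_0:\beta_{-1}]$ to the Riemann sphere.

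We evaluate the degree in the spirit of Ref. [18]. The half zone $0<qK_x<\pi$ maps into one open hemisphere, and the other half maps into its complex conjugate. The two boundary circles are band edges, and they cover the equator $\sigma_{\ell-1}$ and $\sigma_\ell$ times. The degree is therefore $\pm(\sigma_\ell-\sigma_{\ell-1})$.

The sign depends only on the hemisphere and on whether $x_\ell$ rises or falls with $K_x$, and neither can change with $\epsilon$. At $\epsilon=0$ both are fixed by the sign of the current $\operatorname{Im}(\beta_{-1}^*\beta_0)$, so the sign is the same for all $\ell$. In the convention of Ref. [3],

$$
C_\ell=\sigma_\ell-\sigma_{\ell-1}.\tag{10}
$$

By the same continuity, each band still adds $+\pi$ to the Sturm angle. Equation (4) therefore holds for $L$.

### C. Band touchings

Let $\zeta=e^{i\theta}$. We look for solutions $\psi^\pm$ of an admissible recurrence with

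$$
\psi_0^\pm=1,\qquad\psi^+_{n+1}/\psi^+_n=u(\theta_n),\qquad\psi^-_{n-1}/\psi^-_n=v(\theta_n).
$$

With a hat denoting multiplication by $-\zeta$, Eq. (3) becomes

$$
\hat u(\zeta)=\hat a-\frac{b\,e^{-i\phi}\zeta^2}{\hat u(e^{-i\phi}\zeta)},\qquad
b\,\hat v(\zeta)=\hat a-\frac{e^{i\phi}\zeta^2}{\hat v(e^{i\phi}\zeta)}.\tag{11}
$$

Take an annulus in $|\zeta|\le r_0=1/100$ on which $|\hat a-1|,|b-1|\le1/10$. On each of its circles, these equations are contractions on functions within $1/2$ of 1. Their solutions are holomorphic in $\zeta$ and depend analytically on $(\hat a,b)$, with uniform bounds. We write

$$
\ln\hat u=\sum_kg_k\zeta^k,\qquad\ln\hat v=\sum_k\tilde g_k\zeta^k.
$$

For Harper's equation, $\hat a=1-x\zeta+\zeta^2$. Both logarithms are then holomorphic in the disc and equal $-x\zeta+O(\zeta^2)$. Now perturb $\hat a$ and $b$ by functions with at most simple poles at 0, with residues $a_*$ and $b_*$. Because of the factor $\zeta^2$ in Eq. (11), the first-order changes of $\ln\hat u$ and $\ln\hat v$ also have at most simple poles, with residues $a_*$ and $a_*-b_*$.

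For the pair, Eq. (8) allows the annulus $c\epsilon\le|\zeta|\le r_0$. Cauchy's estimate and Eq. (9) then give

$$
\begin{gathered}
|g_{-k}|,\,|\tilde g_{-k}|\le(c\epsilon)^k\quad(k\ge1),\qquad g_0=O(\epsilon),\\
g_{-1}=-\lambda e^{-i\phi/2}+O(\epsilon^2),\qquad\tilde g_{-1}=-\lambda e^{i\phi/2}+O(\epsilon^2).
\end{gathered}\tag{12}
$$

The solutions $\psi^\pm$ are eigenvectors of $T$ with eigenvalues $\mathcal M^{\pm1}$, where

$$
\mathcal M=\prod_{n=0}^{q-1}u(\theta_n)=-\zeta^{-q}\exp\Big(q\sum_lg_{ql}\zeta^{ql}\Big).\tag{13}
$$

**Bands that do not touch do not overlap.** For the pair, $\operatorname{tr}T$ has period $2\pi/q$, and it is even by the symmetry $(n,\theta)\to(-n,-\theta)$. Write it as $\sum_{l\ge0}\Delta_l\cos lq\theta$. On a fixed small circle $|\zeta|=r$, and for small $\epsilon$, Eq. (13) shows that it equals $-e^{qg_0}\zeta^{-q}$ within a relative error $1/2$. Hence $\Delta_1\ne0$, and $|\Delta_l/\Delta_1|\le r^{q(l-1)}$ for $l\ge2$.

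Chebyshev polynomials of degree $l$ have slope at most $l^2$. Thus $\operatorname{tr}T$ is monotonic in $\cos q\theta$, in a direction independent of $x$. In a gap annulus with $\pm\operatorname{tr}T>2$, choose $x$ at the value of $\theta$ that minimizes $\pm\operatorname{tr}T$. This $x$ lies in the gap for every $\theta$.

If such a gap exists for all $z\in[U-8,U+8]$, the midpoint of the corresponding gap of $\Pi(z)$ equals $1/U$ for some $z$, by continuity. The energy $-z$ then separates the two branches throughout the zone. It is therefore enough to study touchings.

Set $m=\lceil q/2\rceil$ and $d=2m-q\in\{0,1\}$, and define the half-period sums

$$
S_k=\sum_{n=0}^{m-1}e^{ikn\phi}.\tag{14}
$$

Consider a sequence of admissible recurrences in which $p$, $q$ and $x\in[-5,5]$ may vary, with $d$ fixed. We call it *near-Harper* if, uniformly on every horizontal strip,

$$
\begin{gathered}
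a-(x-2\cos\theta)\to0,\qquad b\to1,\qquad\prod_{n=0}^{m-1}b(\theta_n)\to1,\\
\sum_{k\ge1}g_{-k}S_{-k}\zeta^{-k}\to\kappa/\zeta
\end{gathered}\tag{15}
$$

for some constant $\kappa$. For even $q$ we also define

$$
\chi_-=\sum_{k\ge1}\big(g_{-k}S_{-k}-\tilde g_{-k}S_k\big)\zeta^{-k}.\tag{16}
$$

**Lemma.** *Suppose that every member of a near-Harper sequence is degenerate.*

*(a) If $\kappa=0$, then $q$ is even. Moreover, $\chi_-$ cannot have the form $i\delta[1/\zeta+o(1)]$, locally uniformly in $\zeta\ne0$, for a sequence of real $\delta\ne0$.*

*(b) If $p$ is odd, $\phi\to0$, $g_1=-x+O(\phi)$ and $\kappa=i\pi s_0/4$ with $s_0$ real, then $x=O(\phi)$ and $s_0\in q/2+\mathbb Z$.*

*Proof.* Let $T(\theta_*)=\eta=\pm1$. For a general solution $\psi$, define $F_1$ and $F_2$ by

$$
\frac{\psi_m-\eta\psi_{m-q}}{Z(\theta)}=F_1\psi_0+F_2\psi_{-1},\qquad
Z=2\,|e^{qg_0/2}|\sin\frac{q(\theta-\theta_*)}{2}.\tag{17}
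$$

The numerator vanishes at every zero of $Z$, so $F_1$ and $F_2$ are holomorphic. They are real for real $\theta$ and $2\pi$-periodic up to sign. By the maximum principle on symmetric strips, *the maximum of $|F_i|$ on $|\zeta|=r<1$ cannot decrease when $r$ decreases.*

Let $\mu$ and $\nu$ be the values of Eq. (17) on $\psi^+$ and $\psi^-$:

$$
\mu=\Big(1-\frac{\eta}{\mathcal M}\Big)\frac{\psi^+_m}{Z},\qquad
\nu=-\eta\Big(1-\frac{\eta}{\mathcal M}\Big)\frac{\psi^-_{m-q}}{Z}.\tag{18}
$$

With $\omega=v(\theta)-1/u(\theta-\phi)$, we have

$$
F_2=\frac{\nu-\mu}{\omega},\qquad F_1=\mu-\frac{F_2}{u(\theta-\phi)}.\tag{19}
$$

We work in $0<|\zeta|\le r_1=r_0/4$. Let $\mathcal E$ denote any factor $\exp[O(\zeta)+o(1)]$, where $O(\zeta)$ has a fixed constant and $o(1)$ is locally uniform along the sequence. For example, $\omega=-\mathcal E/\zeta$. The Wronskian identity reads

$$
\psi_m^+\psi_m^-=\frac{\omega(\theta)}{\omega(\theta_m)}\prod_{n=0}^{m-1}b(\theta_n).
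$$

Combining it with $\psi^-_{m-q}=\mathcal M\psi^-_m$ and Eqs. (13) and (15) gives

$$
\mu=e^{i\gamma}\zeta^{-d/2}e^{\kappa/\zeta+f}\,\mathcal E,\qquad\mu\nu=e^{i\gamma'}\mathcal E,\tag{20}
$$

where $f=\sum_{k\ge1}g_kS_k\zeta^k$, and $\gamma,\gamma'$ are real and independent of $\zeta$.

We first show that $f$ stays bounded, however large the $S_k$ are. Let $N(r)=\max_{|\zeta|=r}|\operatorname{Re}f|$. On a fixed circle, Eqs. (19) and (20) give

$$
\ln\max(|F_1|,|F_2|)=|\operatorname{Re}f|+O(1).
$$

The maximum principle therefore yields $N(r_1)\le N(r_1/5)+O(1)$. Since $f(0)=0$, the Borel-Carathéodory inequality gives

$$
|f(\zeta)|\le\frac{2|\zeta|}{r_1-|\zeta|}N(r_1),
$$

and in particular $N(r_1/5)\le N(r_1)/2$. Thus $N(r_1)=O(1)$, and $f=O(\zeta)$ for $|\zeta|\le r_1/2$.

It follows that $F_1$ and $F_2$ are bounded on every strip. We pass to a subsequence on which they converge to entire functions of $\theta$, and on which $x$, $\phi$ and the phases converge.

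*Part (a).* For odd $q$, the limit of $F_2$ is $\zeta^{1/2}[e^{i\gamma}+O(\zeta)]$. This is not identically zero but decays as $\zeta\to0$, which contradicts the maximum principle.

For even $q$, the limit of $F_2$ is $O(\zeta)$ and so vanishes. The limit of $F_1$ is then bounded, and hence is a real constant. By Eq. (20), $\mu$ and $\nu$ tend to the same value $\pm1$. Put $\chi=\ln(\mu/\nu)$, so that $\chi\to0$ and

$$
F_2=\mp[1+o(1)]\,\chi/\omega.
$$

By Eq. (18), the negative Laurent part of $\chi$ is $\chi_-$.

Suppose $\chi_-=i\delta[1/\zeta+o(1)]$. Let $\delta'$ be the larger of $|\delta|$ and the maximum of $|\chi-\chi_-|$ on $|\zeta|=r_1/2$. On every smaller circle, $|F_2|/\delta'$ is eventually bounded by a constant independent of the radius. Along a subsequence, $F_2/\delta'$ therefore tends to a bounded entire function, that is, to a real constant $F_*$.

Then $\chi/\delta'\to\mp F_*\omega$, whose coefficient of $1/\zeta$ is the real number $\pm F_*$. This coefficient is also the limit of $i\delta/\delta'$, so it is zero. Hence both $\delta/\delta'$ and $(\chi-\chi_-)/\delta'$ tend to zero, which contradicts the definition of $\delta'$.

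*Part (b).* For odd $p$ we have $e^{im\phi}\to-1$ and $S_1\sim2i/\phi$. Since $g_1S_1=f'(0)$ is bounded, $x=O(\phi)$. Equation (11) then gives $u,v\to-1/\zeta$. In the limit,

$$
\mu=F_1-\zeta F_2,\qquad\nu=F_1-F_2/\zeta
$$

are entire in $\theta$ and complex conjugate on the real axis.

Also $q\to\infty$ and $\omega(\theta)/\omega(\theta_m)\to-1$, so the limit of $\mu\nu$ is a constant of modulus 1. Thus $\mu$ has no zeros, and $|\mu|=1$ for real $\theta$. By Eq. (20), the function $\mu\,\zeta^{d/2}e^{-\kappa/\zeta+\kappa^*\zeta}$ is holomorphic and zero-free in the unit disc, with modulus 1 on the boundary. It is therefore constant, and

$$
\mu=\exp i\Big(\gamma-\frac{d\,\theta}{2}+\frac{\pi s_0}{2}\cos\theta\Big).
$$

At $\theta=0$ and $\theta=\pi$ we have $\mu=\nu$, so $\mu$ is real at both points. Comparing the two phases gives $s_0+d/2\in\mathbb Z$. ∎

### D. Chern numbers at strong coupling

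The interaction strength needed at a given flux is controlled by

$$
\Lambda=\max_{k\ge1}|S_k|^{1/(k+1)}.\tag{21}
$$

Since $|S_k|\le m=S_q$, we have $1\le\Lambda\le\sqrt q$.

**Theorem 1.** *There is an absolute constant $c_*$ such that, for every rational flux and every $U\ge c_*\Lambda t$, the $q$ branches occupy disjoint energy intervals. Their Chern numbers are $C_\ell=\sigma_\ell-\sigma_{\ell-1}$, where $\sigma_j$ is the TKNN label for $j\ne q/2$ and, for even $q$,*

$$
\sigma_{q/2}=\frac q2\,\operatorname{sgn}(\sin2\pi\alpha).\tag{22}
$$

*Proof.* We first show that $L(\epsilon)$ has no touching when $\epsilon\Lambda^2$ is positive and below an absolute constant. Otherwise there is a sequence of degenerate pair recurrences with $\epsilon\Lambda^2\to0$.

By Eq. (8), the Laurent coefficients of $\ln b$ are at most $(c\epsilon)^{|k|}$. Its mean vanishes because $\det T=1$. Together with Eq. (12) and $|S_k|\le\Lambda^{2k}$, this shows that the sequence is near-Harper with $\kappa=0$. By part (a) of the Lemma, $q$ is even.

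For even $q$ we have $S_1=ie^{-i\phi/2}/\sin(\phi/2)$ and $|S_2|\le1$. For $k\ge3$ we have $\epsilon^k|S_k|\le\epsilon(\epsilon\Lambda^2)^{k-1}$. Equation (12) thus gives

$$
\chi_-=\frac{2i\lambda}{\sin(\phi/2)}\Big[\frac1\zeta+o(1)\Big],\tag{23}
$$

which part (a) excludes.

The gaps are therefore open, and their labels are those found as $\epsilon\to0$ at fixed flux. For $j\ne q/2$ these are the TKNN labels. It remains to prove Eq. (22).

Let $q=2m$ and $\eta=(-1)^m$. At $\epsilon=x=0$, the map $(\Gamma\psi)_n=(-1)^n\psi_{n+m}$ preserves the solution space and has determinant $-1$. With $\tau=\operatorname{tr}\Gamma$,

$$
\eta T=\Gamma^2=1+\tau\Gamma.
$$

Since $x=0$ is in the spectrum, the trace formula of Sec. II gives $\tau^2=2-2\eta\cos q\theta$. So $\tau$ has $q$ simple zeros, which form one orbit of $\theta\to\theta+\phi$.

Let $e_+$ and $e_-$ be the eigenlines of $\Gamma$ with positive and negative eigenvalue. They are always distinct, so they have the same winding. Shifting $\theta$ by $\pi$ reflects the pair by $\operatorname{diag}(1,-1)$, so this winding is zero.

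Now let $\epsilon\to0$ with $x$ in the central gap. Then $x=O(\epsilon)$, and along a subsequence

$$
\eta T=1+\tau\Gamma+\lambda X+o(\lambda).
$$

The expanding line is close to $e_+$ where $\tau>0$ and to $e_-$ where $\tau<0$. It swings from one to the other at each zero of $\tau$. All $q$ swings have the same sense, because they are related by the orientation-preserving matrices $A$. Hence $\sigma_{q/2}=\pm q/2$, according to that sense.

At a zero of $\tau$, the matrix $X$ is traceless. Let $X_{12}$ and $X_{21}$ be its off-diagonal entries in a basis of determinant 1 along $(e_+,e_-)$. If $X_{12}\ne0$, the expanding eigenvector near this zero is $(1,y)$ with $y$ finite. On the side $\tau>0$ we have $y\to0$, and on the side $\tau<0$ we have $y\to\operatorname{sgn}(\lambda X_{12})\,\infty$. The sense of the swing is therefore $-\operatorname{sgn}(\lambda X_{12}\tau')$. If $X_{21}\ne0$, the eigenvector $(y,1)$ gives the same formula with $X_{21}$.

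To find this sign, use Eq. (17) with $Z$ replaced by $\tau$. Now $F_2$ has poles. At a zero of $\tau$ its numerator is $\lambda(\Gamma X\psi)_0+o(\lambda)$, where $\psi$ has data $(0,1)$. If $(y_1,y_2)$ are the coordinates of $\psi$ in the above basis, the residue is

$$
\frac{\lambda\,(X_{21}y_1^2+X_{12}y_2^2)}{\tau'}+o(\lambda).
$$

The identity $\Gamma-\Gamma^{-1}=\tau$ gives $\mu=\nu=1$ at zeroth order. On a small circle we therefore have $F_2=-\chi/\omega+O(\lambda^2)$, where $-1/\omega=\zeta+O(\zeta^2)$ at zeroth order. By Eq. (23), the mean of $F_2$ on this circle is $2i\lambda/\sin(\phi/2)+o(\lambda)$. Its mean on the mirror line in the lower half plane is the complex conjugate.

The residues in one period thus sum to $-4\lambda/\sin(\phi/2)+o(\lambda)$. At some zero of $\tau$, one of $-\lambda X_{12}/\tau'$ and $-\lambda X_{21}/\tau'$ must then have the sign of $\lambda/\sin(\phi/2)$. This is the sign of $\sin2\pi\alpha$. ∎

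For example, at $\alpha=1/4$ the two branches separate and have $C_\ell=\{+1,-1\}$. The gap comes from the diagonal hopping in Eq. (7), which is of order $t^4/U^3$ in energy.

The proof also applies to unequal fluxes. One replaces $2\alpha$ by $\alpha_\uparrow+\alpha_\downarrow$, and Eq. (6) then multiplies $\lambda$ by $\cos\pi(\alpha_\uparrow-\alpha_\downarrow)$. This factor must be nonzero, and $c_*$ may depend on it. For the example $(\alpha_\uparrow,\alpha_\downarrow)=(1/2,1/3)$ of Ref. [3], all six branches are isolated at large finite $U$, with $C_\ell=\{-1,-1,5,-1,-1,-1\}$.

### E. Topological transitions in a weak field

For small $\phi$ and odd $p$, the labels below the range of Theorem 1 are governed by

$$
s=\frac{24\,t^2}{\pi U^2\sin2\pi\alpha}.\tag{24}
$$

**Theorem 2.** *Consider a sequence of fluxes with $p$ odd, $q$ of fixed parity and $\phi\to0$. Assume $|S_k|\le B^k/|\phi|$ for all $k\ge1$ and some fixed $B$, which is automatic if $p$ is bounded. Let $U$ vary so that $s$ has a finite limit $s_\infty\notin q/2+\mathbb Z$. Then eventually all gaps are open, and every label is determined by*

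$$
p\sigma_j\equiv j\pmod q,\qquad|\sigma_j-s|<q/2.\tag{25}
$$

In other words, the interaction shifts the TKNN window by $s$.

*Proof.* We use admissible recurrences that, on every fixed strip, have the form

$$
\begin{gathered}
a=x-2\cos\theta+\rho\,[\phi P(\theta)+O(\phi^2)],\qquad\ln b=\rho\,O(\phi^2),\\
P=P_0+P_1\cos\theta+P_2\sin\theta+\frac{\pi\tilde s}{4}\cos2\theta.
\end{gathered}\tag{26}
$$

Here $0<\rho\le1$, and the coefficients of $P$ are real and bounded. By Eq. (9), the pair recurrence has this form with $\rho=1$ and $\tilde s=8\lambda/(\pi\phi)$. This $\tilde s$ tends to $s_\infty$ uniformly for $z\in[U-8,U+8]$.

*Step 1: the gaps are open.* Linearizing Eq. (11) gives $g_1=-x+O(\phi)$. It also shows that the negative parts of $\ln\hat u$ and $\ln\hat v$ both equal $-\rho[\pi\phi\tilde s/(8\zeta)+O(\phi^2)]$. By the bound on $S_k$ and Cauchy's estimate on a wider strip, half-period sums of the zero-mean remainders are $\rho\,O(\phi)$.

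Hence the sequence is near-Harper whenever $\rho\tilde s$ converges, with

$$
\kappa=\frac{i\pi}{4}\lim\rho\tilde s,\qquad
\chi_-=\rho\Big[\frac{i\pi\tilde s}{2\zeta}+O(\phi)\Big]\quad(q\text{ even}).\tag{27}
$$

By part (b) of the Lemma, touchings require $\lim\rho\tilde s\in q/2+\mathbb Z$, and they occur at $x=O(\phi)$. In particular, the gaps of the pair are eventually open.

*Step 2: only gaps at $x=O(\phi)$ could violate Eq. (25).* Suppose that some gap $j$ violates it along a subsequence. If this gap closes for some $\epsilon'\in[0,\epsilon]$, it does so at $x=O(\phi)$. Since $\|L(\epsilon)-L(\epsilon')\|=O(\phi)$, it still lies at $x=O(\phi)$ for $L(\epsilon)$.

If the gap never closes, it has its TKNN label. A violation then requires $\sigma_j=\pm q/2+O(1)$. Because $p$ is odd, Eq. (4) gives $j=q/2+O(|p|)$.

To locate such gaps, note that $\psi_n=(-1)^ne^{i(n\theta+n^2\phi/2)}$ satisfies $(h_b\psi)_n=O(\phi)$. For any fixed $N$, multiply it by $N|p|$ disjoint smooth cutoffs of width about $q/(N|p|)$. By the min-max principle, $h_b$ has at least $N|p|$ levels of size $O(\phi)$ at each $\mathbf K$. Where $\cos qK_x=\cos q\theta=0$ the spectrum is symmetric, so these are the central levels. Taking $N$ large, gap $j$ again lies at $x=O(\phi)$.

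*Step 3: a change of frame shifts $\sigma_j$ and $\tilde s$ equally.* Fix $x=O(\phi)$ in gap $j$ and absorb it into $P_0$. Let $A_0$ be the Harper matrix at $x=0$, and define

$$
Y=\cos\xi+\frac{\sin\xi}{\sin\theta}\,(A_0+\cos\theta),\qquad
\xi=\frac\theta2+\frac\pi4(1-\cos\theta).\tag{28}
$$

This matrix is entire, because $\xi\in\pi\mathbb Z$ whenever $\theta\in\pi\mathbb Z$. It is real for real $\theta$, commutes with $A_0$, and satisfies $Y(\theta+2\pi)=-Y(\theta)$. Its eigenvalues are $e^{\pm i\xi}$ on the eigenvectors of $A_0$ with eigenvalues $-e^{\mp i\theta}$.

The line through $Y(1,0)^{\mathrm T}$ is horizontal only at $\theta=3\pi/2$ modulo $2\pi$, where it turns counterclockwise. So $Y$ adds one half-turn to any loop of lines.

For an integer $k$, let $A'=Y(\theta+\phi)^kA(\theta)Y(\theta)^{-k}$. Its label is $\sigma_j+k$. Moreover, $A'=A_0+O(\phi)$ and $\det A'=b$. Diagonalizing $A_0$ gives

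$$
\operatorname{tr}A'=a-2k\phi\,\xi'\sin\theta+O(\phi^2),
$$

where

$$
-2\xi'\sin\theta=-\sin\theta-\frac\pi4+\frac\pi4\cos2\theta.
$$

A further change of frame by

$$
\Omega=\begin{pmatrix}A'_{21}&A'_{22}\\0&1\end{pmatrix}=1+O(\phi)
$$

restores the form of Eq. (3) without changing the label. It alters the trace and determinant only by $O(\phi^2)$, since $\Omega(\theta+\phi)-\Omega(\theta)=O(\phi^2)$. We obtain an admissible recurrence $(a'',b'')$ of the form (26), with $x=0$, $\rho=1$, parameter $\tilde s+k$ and label $\sigma_j+k$.

*Step 4: deformation to Harper's equation.* For odd $q$, choose $k$ with $|s_\infty+k|<1/2$. For even $q$, two integers satisfy $0<|s_\infty+k|<1$. We choose one with $\sigma_j+k\not\equiv q/2\pmod q$, passing to a subsequence on which it is fixed. Consider the family of Jacobi problems

$$
a=x-2\cos\theta+\rho\,(a''+2\cos\theta),\qquad b=(b'')^\rho.
$$

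Eventually none of them is degenerate for $0<\rho\le1$. For odd $q$ this follows from Step 1. For even $q$, Step 1 leaves only the possibility $\rho\to0$, which is excluded by Eq. (27) and part (a) of the Lemma.

The gap in question is not the central one, so its label $\sigma_j+k$ is a TKNN label. Thus $|\sigma_j+k|\le(q-1)/2$ for odd $q$, and $|\sigma_j+k|\le q/2-1$ for even $q$. In both cases $|\sigma_j-s|<q/2$ eventually, which contradicts the assumed violation. ∎

For example, take $\alpha=1/(2q)$ in the regime of Theorem 2. Every branch has $C_\ell=1$ except the one with $\ell=\lceil q/2+s\rceil$, which has $C_\ell=1-q$. As $U$ decreases, this exceptional branch moves up one place at each of the values

$$
U_n=[1+o(1)]\,\frac t\pi\sqrt{\frac{24q}{n}},\tag{29}
$$

where $n=\frac12,\frac32,\dots$ for odd $q$ and $n=1,2,\dots$ for even $q$, with $n$ fixed as $q\to\infty$.

A semiclassical estimate, which is not used in the proof, gives the same constant. At zero field, Eq. (7) moves the van Hove filling of the pair band from $1/2$ to $1/2+24t^2/(\pi U)^2$, to leading order. Each Landau level of the pair holds a filling $2\alpha$. Hence $s$ is the number of levels that the interaction has pushed through the van Hove energy.

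### F. Critical interaction strength

**Even numerators.** If $p$ is even and $q\nmid k$, then $|S_k|=1/|2\cos(\pi kp/2q)|$. This is at most 1 for $k\le2q/(3|p|)$. For larger $k$ we have $|S_k|\le q\le3|p|k/2$. So $\Lambda$ is bounded in terms of $p$ alone, and $\Lambda<2$ when the pair flux is $2/q$. Theorem 1 gives

$$
U_c(1/q)\le2c_*t\qquad\text{for all odd }q.
$$

A single interaction strength thus suffices for the whole series $\alpha=1/3,1/5,1/7,\dots$. By Eq. (29), none suffices for $\alpha=1/4,1/6,1/8,\dots$.

**The worst flux.** The change of labels at the first value in Eq. (29) forces a touching, which proves the lower bound in Eq. (1).

For the upper bound, take any sequence of touchings with $q\to\infty$ and $U\ge ct\sqrt q$. Theorem 1 shows that both $\Lambda$ and $U/t$ are of order $\sqrt q$. The terms with $k\ge2$ in Eq. (21) are at most $q^{1/3}$, while $|S_1|\le q/(2|p|)$. Hence $p$ is bounded, and by the preceding paragraph it is odd.

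Consequently $|s|\sim24t^2q/(\pi^2|p|U^2)$ stays away from zero and infinity. By Theorem 2, its limit points are at least $1/2$ for odd $q$ and at least 1 for even $q$. Since $|p|\ge1$, this proves Eq. (1).

**Typical fluxes.** For large fixed $U/t$ and all sufficiently large primes $q$, *the fraction of pair fluxes $p/q$ at which the TKNN rule fails lies between two positive multiples of $t^2/U^2$.*

To prove this, let $\|\cdot\|$ denote distance to the nearest integer. If $q\mid k$, then $|S_k|\le2^k$. Otherwise $|S_k|\le1/(2\|kp/q\|)$, and at most $2yq$ numerators satisfy $0<\|kp/q\|<y$. For $\Lambda_0\ge2$, the number of numerators with $\Lambda>\Lambda_0$ is therefore at most

$$
q\sum_{k\ge1}\Lambda_0^{-k-1}\le\frac{2q}{\Lambda_0^2}.
$$

Taking $\Lambda_0=U/(c_*t)$ gives the upper bound.

For the lower bound, the odd numerators $0<p\le q/2$ with $2\alpha=p/q$ and $2/3\le s\le4/3$ make up a fraction of order $t^2/U^2$. For these, the inequality $|S_k|\le2^kq/p$ can fail only if $k>q/(2p)\ge cU^2/t^2$. By the same counting, such failures affect a fraction that is exponentially small in $U^2/t^2$. Theorem 2 holds along every sequence, so it applies uniformly to the remaining numerators once $U/t$ is large. For each of them, the TKNN label $-(q-1)/2$ is replaced by $(q+1)/2$.

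## IV. Conclusion

We have obtained all Chern numbers of the two-body Hofstadter-Hubbard butterfly, at every rational flux, for $U\ge c_*\Lambda t$ with $\Lambda\le\sqrt q$. In this range the composite boson gives the correct label for each of its open gaps, and fourth-order pair hopping opens the remaining central gap. At fixed large $U$, however, the composite-boson labels fail for a fraction of order $t^2/U^2$ of the fluxes with large prime denominator. In weak fields with odd $p$, the failure takes the form of a shifted TKNN window, and its first transition gives the sharp threshold in Eq. (1).

Two limitations remain. The constant $c_*$ comes from a compactness argument, and we have not computed it. Theorem 2 is asymptotic, so it neither conflicts with the small-denominator numerics of Ref. [3] nor describes branches close to a continuum. A natural next step is to follow the cascade down to fixed $U/t$, where we expect the exact van Hove filling of the pair band to determine the position of the exceptional branch.

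## References

[1] D. R. Hofstadter, Phys. Rev. B **14**, 2239 (1976).

[2] D. J. Thouless, M. Kohmoto, M. P. Nightingale, and M. den Nijs, Phys. Rev. Lett. **49**, 405 (1982).

[3] D. C. Alyuruk and M. Iskin, *Chern numbers for the two-body Hofstadter-Hubbard butterfly*, arXiv:2310.09565.

[4] M. Iskin, Phys. Rev. A **107**, 053323 (2023).

[5] G. Salerno, M. Di Liberto, C. Menotti, and I. Carusotto, Phys. Rev. A **97**, 013637 (2018).

[6] X. Qin, F. Mei, Y. Ke, L. Zhang, and C. Lee, arXiv:1602.03217.

[7] N. Okuma and T. Mizoguchi, Phys. Rev. Research **5**, 013112 (2023).

[8] P. van Mouche, Commun. Math. Phys. **122**, 23 (1989).

[9] M.-D. Choi, G. A. Elliott, and N. Yui, Invent. Math. **99**, 225 (1990).

[10] Y. Hatsugai and M. Kohmoto, Phys. Rev. B **42**, 8282 (1990).

[11] D. Wang, Z. Liu, J. Cao, and H. Fan, arXiv:1304.7611; I. A. Gabrovski and L. Rademaker, arXiv:2609.00146.

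[12] Y. Hatsugai, T. Fukui, and H. Aoki, Phys. Rev. B **74**, 205414 (2006).

[13] L. Ge, S. Jitomirskaya, and J. You, arXiv:2308.09321 and arXiv:2609.15812.

[14] *The Dry Martini Problem in the Extended Harper's Model*, arXiv:2612.17491.

[15] X. Li, Z. Wang, J. You, and Q. Zhou, arXiv:2606.29154.

[16] A. Avila, Acta Math. **215**, 1 (2015).

[17] I. Dana, Y. Avron, and J. Zak, J. Phys. C **18**, L679 (1985).

[18] Y. Hatsugai, Phys. Rev. Lett. **71**, 3697 (1993); Phys. Rev. B **48**, 11851 (1993).

[19] W. G. Chambers, Phys. Rev. **140**, A135 (1965).
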